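\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\O{{\mathcal O}}
\def\NN{{\mathcal N}}
\def\Ob{\overline{\O(\Gamma)}^\infty}
\def\e{\varepsilon}
\def\wh{\widehat}
\def\Out{\operatorname{Out}}
\def\Lip{\operatorname{Lip}}

\title[Connectivity of level sets]{A short proof of the connectivity of level sets of displacement functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Francaviglia and Martino proved that the displacement function of any automorphism of a free group, or of a free product, has connected sub-level sets in Outer space. They also proved that its infimum is taken on a connected subset of the simplicial bordification. We give a short, self-contained proof of both statements in their original generality. It is a single descending induction over the simplices of the bordification, and its main tool is a formula for adding two Lipschitz maps. It uses no train tracks, no induction on the rank, and no analysis of the discontinuities of the displacement.
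\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F_n$ be a free group of rank $n$ and let $[\phi]\in\Out(F_n)$. The \emph{displacement} of a point $X$ of the Culler--Vogtmann space $CV_n$ \cite{CV} is the largest factor by which $\phi$ stretches the $X$-length of a conjugacy class. We write $\lambda(\phi)$ for its infimum over $CV_n$. This introduction stays in the classical setting. The body of the paper covers deformation spaces of free products \cite{GL}, and finite products of these.

When $\phi$ is irreducible, the infimum is attained, precisely at the points that carry train track maps \cite{BH,Be,FM15}. Los \cite{Los} proved a connectivity theorem for train tracks and applied it to the conjugacy problem. When $\phi$ is reducible, the infimum may fail to be attained, and one passes to the simplicial bordification $\mathcal{FS}_n$ of $CV_n$. There the displacement is discontinuous, and may drop below $\lambda(\phi)$. After a detailed study of these phenomena in \cite{FMI}, Francaviglia and Martino obtained the following result in \cite{FMII}.

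\bigskip
\parbox{0.9\textwidth}{{\bf Theorem} (Francaviglia--Martino). For every $\e>0$, the points of $CV_n$ with displacement at most $\lambda(\phi)+\e$ form a connected set. So do the points of $\mathcal{FS}_n$ with displacement equal to $\lambda(\phi)$.}
\bigskip

Their proof, the only one we know of, is a peak reduction on paths in the bordification. By induction on the rank, paths are regenerated into Outer space through horoballs. They are then calibrated, so that the displacement is continuous along them. Finally, strict and flat peaks are removed, using partial train tracks and an approximation theorem for optimal maps.

We prove the full statement \cite[Theorem 5.3]{FMII}, which is Theorem~\ref{main} below, without this machinery. We work with simplices instead of paths, and prove a relative statement that supports its own induction (Proposition~\ref{stars}).

\bigskip
\parbox{0.9\textwidth}{{\bf Proposition.} Let $L>\lambda(\phi)$, and let $P$ be a free splitting, possibly the trivial one, with displacement at most $L$. Consider the simplices of $CV_n$ that collapse to $P$ and contain a point of displacement less than $L$. They form a non-empty connected family.}
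\bigskip

The induction runs downwards on the number of edges of $P$, which we may take to be generic in its simplex. If the displacement of $P$ is less than $L$, then peaks occur at splittings with more edges than $P$, and the inductive hypothesis removes all of them at once. If it equals $L$, then some fold adds an edge to $P$, and every simplex of the family can follow that fold. This last step rests on an elementary inequality in trees (Lemma~\ref{sum}), which replaces the appendix of \cite{FMII} and the optimisation theorem \cite[Theorem 3.15]{FMI} on which that appendix depends.

\begin{rem*}
Several ideas come from Francaviglia and Martino. These are peak reduction over a well-ordered spectrum, the use of minimising points with maximal support \cite[Corollary 5.17]{FMI}, leaving a simplex by a fold \cite[Lemma 4.20]{FMI}, and following that fold in a larger simplex \cite[Section 7]{FMII}. What we add is the inductive scheme, the addition formula, and the short arguments that these allow. The results of Section~\ref{sknown} are known, and we include their proofs. Beyond basic facts on trees and convex sets, we take for granted only Helly's theorem and Dickson's lemma.
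\end{rem*}

\section{Preliminaries and notation}

\subsection{Forests, outer spaces, and automorphisms}

\begin{nt}
Throughout, $\Gamma$ is the disjoint union of finitely many finite connected graphs of groups $\Gamma_i$, whose edge groups are trivial and whose fundamental groups $H_i$ are not. By an \emph{element} we mean a member of $\sqcup_iH_i$.
\end{nt}

A \emph{forest} is a union $X=\sqcup_iX_i$, where $X_i$ is a metric simplicial tree, possibly a point, with an isometric simplicial action of $H_i$. We require that there are finitely many orbits of edges, and that no non-trivial element maps an edge to itself. We write $\ell_X(g)$ for the translation length of $g$. A forest is \emph{interior} if its non-trivial vertex stabilisers are exactly the conjugates of the non-trivial vertex groups of $\Gamma$. All interior forests have the same hyperbolic elements. We assume that there are some, since otherwise there is nothing to prove.

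A map between forests is \emph{straight} if it sends each edge at constant speed onto a segment, possibly a point. All our maps are equivariant, component by component, and become straight after a finite equivariant subdivision. After subdividing the target and then the source, such a map sends each edge to an edge or a vertex.

A non-trivial element fixes at most one point of its tree, and the product of two elliptic elements with no common fixed point is hyperbolic \cite{Se}. So a subgroup consisting of elliptic elements has a fixed point. It also follows that a forest $Z$ is interior whenever there are maps $X\to Z\to Y$ with $X$ and $Y$ interior.

The \emph{outer space} $\O(\Gamma)$ is the set of minimal interior forests, up to equivariant isometry. When we regard a forest as a point of a space, we pass to its minimal subforest and erase the valence-two vertices with trivial stabiliser. (One orbit of them is kept on a line acted on by $\mathbb Z$.) This does not affect $\ell_X$.

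We fix $[\phi]\in\Out(\Gamma)$. Thus $\phi$ consists of a permutation $\sigma$ and of isomorphisms $H_i\to H_{\sigma(i)}$ that respect the conjugacy classes of vertex groups. The forest $\phi X$ is the metric space $X$ with $g$ acting as $\phi g$, so $\ell_{\phi X}(g)=\ell_X(\phi g)$.

\subsection{Simplices and the bordification}

Let $X$ be a forest, regarded as a point, with $d$ orbits of edges. Varying the edge lengths gives its \emph{simplex} $\Delta=\Delta_X\cong(0,\infty)^d$, of \emph{dimension} $d$. We call $\Delta$ interior if $X$ is. Allowing zero lengths, that is, collapsing edges, gives the closed cone $\wh\Delta\cong[0,\infty)^d$. Its origin $0$ is the forest whose trees are points. Length functions are linear on $\wh\Delta$:
\[
\ell_P(g)=\langle a(g),P\rangle\qquad(P\in\wh\Delta),
\]
where $a(g)\in\N^d$ counts the edges of each orbit in one period of the axis of $g$ in $X$, and $a(g)=0$ if $g$ is elliptic. We write $\Delta'\le\Delta$ if $\Delta'$ is a face of $\Delta$, meaning that $\Delta'\subset\wh\Delta$.

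The \emph{simplicial bordification} $\Ob$ is the union of the sets $\wh\Delta\setminus\{0\}$ with $\Delta$ interior. By an Euler characteristic count, its simplices have bounded dimension. A \emph{simplicial path} is a finite concatenation of Euclidean segments, each lying in one of these sets.

\begin{defn}
A \emph{chain} is a finite sequence of interior simplices in which any two consecutive terms are comparable for $\le$. A set of interior simplices is \emph{connected} if any two of its members are joined by a chain within the set. The \emph{star} of $P\in\Ob\cup\{0\}$ is the set of interior simplices $\Delta\ge\Delta_P$.
\end{defn}

A \emph{collapse} is a surjective map $X\to P$ with connected point preimages. Up to subdividing and changing lengths, it contracts an invariant set of edges. It restricts to a collapse between the minimal subforests, so $\Delta_P\le\Delta_X$.

A \emph{turn} is a pair of oriented edges $e_1,e_2$ that have the same origin and lie in different orbits of oriented edges. To \emph{pinch} it is to identify short initial segments of $e_1$ and $e_2$, isometrically and equivariantly. The result is a forest with the same non-trivial vertex stabilisers, and it collapses back onto the original one.

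\begin{rem}\label{lift}
Let $P'$ be obtained by pinching a turn $(e_1,e_2)$ of $P\in\Ob$. Suppose that, up to lengths, $P$ results from contracting edges of an interior forest $Z$, and that $e_1,e_2$ already have the same origin in $Z$. Pinching them in $Z$ gives an interior forest that collapses onto both $Z$ and $P'$.

Such a $Z$ always exists. Take an interior $X$ with $P\in\wh\Delta_X$, and equivariantly re-attach the initial end of $e_2$ at the origin of $e_1$, which lies in the same contracted subtree. In particular $P'\in\Ob$.
\end{rem}

\subsection{The displacement function}

For a forest $P$ and a simplex $\Delta$ we put
\begin{gather*}
\lambda(P)=\inf\{L\ge0:\ \ell_{\phi P}\le L\ell_P\}\in[0,\infty],\\
\lambda(\Delta)=\inf_{X\in\Delta}\lambda(X),\qquad
\lambda(\phi)=\inf_{X\in\O(\Gamma)}\lambda(X).
\end{gather*}
Note that $\lambda(0)=0$. On the other hand $\lambda(\phi)\ge1$, because $\ell_X(\phi^ng)$ is bounded away from zero when $X$ is interior and $g$ is hyperbolic. By linearity, the set
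\[
K(\Delta,L)=\{P\in\wh\Delta:\ \lambda(P)\le L\}
\]
is a closed convex cone. In particular, a point of $\Ob$ has finite displacement exactly when it is a limit of points of $\O(\Gamma)$ with bounded displacement. So our $\lambda$ is the function $\lambda_\phi$ of \cite[Section 3.4]{FMII}.

A point $P^*$ of $K=K(\Delta,L)$ is \emph{generic} if it lies in the relative interior of $K$. A linear form that is non-negative on $K$ and vanishes at $P^*$ then vanishes on all of $K$. Applying this to the coordinates gives
\begin{equation}\label{egen}
\Delta_P\le\Delta_{P^*}\quad\text{for all }P\in K.
\end{equation}

\section{Known results on candidates, the spectrum, and folds}\label{sknown}

A \emph{candidate} of a forest is a hyperbolic element whose axis crosses each orbit of edges at most twice per period. The first lemma goes back to White; see \cite{FM11,Be,FM15}.

\begin{lem}[Candidates]\label{cand}
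Let $X,Y$ be forests with $\ell_Y\ne0$, such that every element elliptic in $X$ is elliptic in $Y$. Then there are a straight map $f:X\to Y$ and a candidate $g$ of $X$ with $\ell_Y(g)=\Lip(f)\ell_X(g)$. Hence $\Lip(f)$ is the least $L$ such that $\ell_Y\le L\ell_X$.
\end{lem}

\begin{proof}
A straight map is specified by the images of representatives $v_1,\dots,v_r$ of the vertex orbits. The image of $v_j$ is forced if its stabiliser is non-trivial, and arbitrary otherwise. Orient the edges of $Y$ invariantly, and confine the image of each $v_j$ to a vertex or a closed edge, with arc-length coordinate $s_j$. This gives a compact family of maps. In it, the image of each edge has length $|s_i-s_j|$ or $c\pm s_i\pm s_j$, where $c$ is a sum of edge lengths of $Y$. Among families containing a map with Lipschitz constant below a given bound, $c$ is bounded, so only finitely many systems of formulas occur. Hence some straight map minimises $\Lip$.

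Choose a minimiser $f$ with the fewest orbits of \emph{maximal} edges, those stretched by $\Lip(f)$. Let $v$ be an endpoint of a maximal edge, and suppose that the images of all maximal edges leaving $v$ start in one direction. The stabiliser of $v$ fixes that direction, so it is trivial. Push $f(v)$ slightly in that direction, equivariantly. This lowers either $\Lip(f)$ or the number of maximal orbits, which is impossible.

So there is an infinite path of maximal edges on which $f$ is locally injective. Take a shortest subpath $e,\dots,ge$ whose first and last edges lie in the same oriented orbit. Then $g$ is a candidate, its axis consists of maximal edges, and $f$ embeds this axis. Thus $\ell_Y(g)=\Lip(f)\ell_X(g)$.
\end{proof}

\begin{cor}\label{finite}
Each interior simplex $\Delta$ has a finite set $C$ of candidates such that, for all $L\ge0$,
\[
K(\Delta,L)=\{P\in\wh\Delta:\ \ell_P(\phi g)\le L\ell_P(g)\text{ for all }g\in C\}.
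\]
\end{cor}

\begin{proof}
Let $U=(1,\dots,1)\in\Delta$ and $c=\lambda(U)<\infty$. Candidates satisfy $\ell_U(\phi g)\le c\,\ell_U(g)\le 2c\dim\Delta$, so they give only finitely many pairs $(a(g),a(\phi g))$. Let $C$ contain one candidate for each pair. If $P$ satisfies the stated inequalities and $t>0$, then $\ell_{\phi(P+tU)}\le\ell_{LP+tcU}$ on candidates. By Lemma~\ref{cand} this holds on all elements. Now let $t\to0$.
\end{proof}

On $\wh\Delta\cap\O(\Gamma)$, therefore, $\lambda$ is the maximum of finitely many ratios with positive denominators. So it is continuous there, and
\begin{equation}\label{emono}
\lambda(\Delta)\le\lambda(W)\quad\text{whenever $W$ is interior and $\Delta_W\le\Delta$.}
\end{equation}

The next lemma is a case of \cite[Theorem 7.2]{FMI}.

\begin{lem}[Spectrum]\label{spec}
The set $\{\lambda(\Delta):\Delta\text{ interior}\}$ is well-ordered.
\end{lem}

\begin{proof}
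Let $d=\dim\Delta$. The convex sets $\{X\in\Delta:\ell_X(\phi g)<\lambda(\Delta)\ell_X(g)\}$, for $g\in C$, have empty intersection. By Helly's theorem, if finitely many convex subsets of $\R^d$ have empty intersection, then so do at most $d+1$ of them. Hence
\[
\lambda(\Delta)=\inf_{x\in(0,\infty)^d}\ \max_{0\le j\le d}\frac{\langle b_j,x\rangle}{\langle a_j,x\rangle}
\]
for some non-zero $a_j\in\{0,1,2\}^d$ and some $b_j\in\N^d$. Given an infinite sequence of simplices, pass to a subsequence on which $d$ and the $a_j$ are constant. By Dickson's lemma, every infinite sequence in $\N^k$ has a term that is coordinatewise at most some later term. Applying this to $(b_0,\dots,b_d)$ shows that $\lambda(\Delta)$ is not strictly decreasing along the sequence.
\end{proof}

Finally, we need Stallings folds \cite{St}, carried out over a fixed forest $P$.

\begin{lem}[Folding]\label{fold}
Let $h:X\to Y$ be a $1$-Lipschitz map of interior forests, and let $\rho:Y\to P$ be a collapse such that $\rho h$ is also a collapse. Then there is a chain from $\Delta_X$ to $\Delta_Y$, each term of which has a face $\Delta_W\ge\Delta_P$ with $W$ interior and $\ell_X\ge\ell_W\ge\ell_Y$.
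\end{lem}

\begin{proof}
Subdivide so that $h$ sends edges to edges or vertices. Give each edge of $X$ the length of its image, and call the result $W_0$. Then $\Delta_{W_0}\le\Delta_X$.

If the induced map $W_j\to Y$ is not injective, then two edges with a common origin have the same image. They lie in different orbits, even as unoriented edges, because no non-trivial element preserves an edge of $Y$. Identify them equivariantly to obtain $W_{j+1}$. If we only pinch them, we get a forest $W_j'$ that collapses onto both $W_j$ and $W_{j+1}$. The number of edge orbits drops at each step, so eventually $W_j$ embeds in $Y$, and then $\Delta_{W_j}=\Delta_Y$.

The $1$-Lipschitz maps $X\to W_j\to Y$ show that $W_j$, and hence $W_j'$, is interior, and that $\ell_X\ge\ell_{W_j}\ge\ell_Y$. The point preimages of $W_j\to P$ are images of those of $\rho h$, so this map is a collapse. The simplices of $X,W_0,W_0',W_1,W_1',\dots$ form the required chain.
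\end{proof}

\begin{cor}\label{starconn}
The star of every $P\in\Ob\cup\{0\}$ is connected.
\end{cor}

\begin{proof}
Let $\Delta_X,\Delta_Y$ be in the star, with natural collapses $\pi:X\to P$ and $\rho:Y\to P$. The stabiliser of a vertex $v$ of $X$ is elliptic in $Y$ and preserves the subtree $\rho^{-1}(\pi v)$, so it fixes a point of that subtree. Hence there is a straight map $h:X\to Y$ with $\rho h=\pi$ on vertices. The map $\rho h$ sends each edge $e$ monotonically onto $\pi(e)$, so it is a collapse. Rescale $X$ to make $h$ $1$-Lipschitz, and apply Lemma~\ref{fold}.
\end{proof}

\section{Statement of the theorem and reduction to stars}

\begin{thm}[{\cite[Theorem 5.3]{FMII}}]\label{main}
Let $[\phi]\in\Out(\Gamma)$ and $\e>0$. In each of the sets
\[
\{X\in\O(\Gamma):\lambda(X)\le\lambda(\phi)+\e\}
\qquad\text{and}\qquad
\{X\in\Ob:\lambda(X)=\lambda(\phi)\},
\]
any two points are joined by a simplicial path that stays in the set and along which $\lambda$ is continuous.
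\end{thm}

We deduce this from a statement about the sets
\[
\NN(P,L)=\{\Delta\text{ in the star of }P:\ \lambda(\Delta)<L\}.
\]
Observe that $\NN(P',L)\subset\NN(P,L)$ whenever $\Delta_P\le\Delta_{P'}$.

\begin{prop}\label{stars}
Let $L>\lambda(\phi)$, and let $P\in\Ob\cup\{0\}$ satisfy $\lambda(P)\le L$. Then $\NN(P,L)$ is non-empty and connected.
\end{prop}

The proposition is proved in Section~\ref{send}. Both its proof and the deduction use the following lemma.

\begin{lem}[Generic points]\label{generic}
Let $\Delta$ be an interior simplex, let $L\ge\lambda(\Delta)$, and let $P^*$ be generic in $K(\Delta,L)$. If $P\in\wh\Delta\setminus\Delta$ and $\lambda(P)<L$, then $\Delta_P<\Delta_{P^*}$. Moreover, if $L=\lambda(\Delta)$, then $\lambda(P^*)=L$.
\end{lem}

\begin{proof}
Let $I\ne\emptyset$ be the set of coordinates that vanish at $P$. Choose $X_n\in\Delta$ with $\lambda(X_n)\to\lambda(\Delta)$, scaled so that the $I$-coordinates of $X_n$ have sum $1$. Set the other coordinates to zero. A subsequence then converges to some $Y\in\wh\Delta\setminus\{0\}$ supported in $I$.

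Let $C$ be as in Corollary~\ref{finite}, and let $g\in C$. If $\ell_P(g)>0$, then $\ell_P(\phi g)<L\ell_P(g)$. If $\ell_P(g)=0$, then also $\ell_P(\phi g)=0$. In that case $a(g)$ and $a(\phi g)$ are supported in $I$, and the inequalities $\ell_{X_n}(\phi g)\le\lambda(X_n)\ell_{X_n}(g)$ give $\ell_Y(\phi g)\le L\ell_Y(g)$. As $C$ is finite, $P+tY\in K(\Delta,L)$ for small $t>0$. So $\Delta_P<\Delta_{P+tY}\le\Delta_{P^*}$ by \eqref{egen}.

If $\lambda(P^*)<L=\lambda(\Delta)$, then $P^*\notin\Delta$, and taking $P=P^*$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Proposition~\ref{stars}]
Let $L>\lambda(\phi)$, and let $X,Y\in\Ob$ have displacement at most $L$. Then $\NN(X,L)$ and $\NN(Y,L)$ are non-empty subsets of the connected set $\NN(0,L)$. So there is a chain $\Delta_0,\dots,\Delta_n$ with $X\in\wh\Delta_0$, $Y\in\wh\Delta_n$ and $\lambda(\Delta_i)<L$ for all $i$. Any non-zero points $P_i\in\wh\Delta_i$ define a simplicial path with vertices $X,P_0,\dots,P_n,Y$.

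For the first set, take $L=\lambda(\phi)+\e$ and choose $P_i\in\Delta_i$ with $\lambda(P_i)<L$. The path lies in $\O(\Gamma)$, so $\lambda$ is continuous along it. By convexity of the cones $K(\Delta_i,L)$, it satisfies $\lambda\le L$.

For the second set, Lemma~\ref{spec} lets us choose $L>\lambda(\phi)$ so that no interior simplex has $\lambda(\phi)<\lambda(\Delta)<L$. Then $\lambda(\Delta_i)=\lambda(\phi)$ for all $i$. Choose $P_i$ generic in $K_i=K(\Delta_i,\lambda(\phi))$. Each segment of the path joins some $P_i$ to a point of $K_i$, so its interior points are generic in $K_i$ too. By Lemma~\ref{generic}, $\lambda$ equals $\lambda(\phi)$ along the whole path, which in particular avoids $0$.
\end{proof}

\section{Preparation for the induction: finding and following a fold}

A straight map \emph{folds} a turn if the images of its two edges share a non-degenerate initial segment. We first find a fold that increases the dimension.

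\begin{lem}[Finding a fold]\label{exit}
Let $L>\lambda(\phi)$, and let $P\in\Ob$ be generic in $K(\Delta_P,L)$, with $\lambda(P)=L$. Then some straight $L$-Lipschitz map $f:P\to\phi P$ folds a turn whose pinching gives a forest $P'$ with $\lambda(P')\le L$ and $\Delta_P<\Delta_{P'}$.
\end{lem}

\begin{proof}
Call $g$ \emph{tight} if $\ell_P(\phi g)=L\ell_P(g)>0$. Lemma~\ref{cand} provides a straight $L$-Lipschitz map $f$ and a tight element $g$. Choose $X\in\O(\Gamma)$ with $\lambda(X)<L$. There is a Lipschitz map $X\to P$, so $\ell_P(\phi^ng)=O(\lambda(X)^n)$. Hence the elements $\phi^ng$, $n\ge0$, are not all tight. Replacing $g$ by one of them, we may assume that $g$ is tight and $\phi g$ is not. Since $P$ is generic,
\begin{equation}\label{etight}
\ell_R(\phi g)=L\ell_R(g)\quad\text{for all }R\in K(\Delta_P,L).
\end{equation}

Consider the axis of $\phi g$ in $P$. If $f$ stretches one of its edges by less than $L$, let $P'$ be obtained by slightly shortening the orbit of that edge. Otherwise, since $\phi g$ is not tight, $f$ is not locally injective on the axis. So two edges of the axis with a common origin have images that start in the same direction. They form a turn, because an element taking one to the other would fix that direction. In this case let $P'$ be obtained by pinching the turn slightly.

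In both cases the natural map $P\to P'$ is $1$-Lipschitz and strictly shortens $\phi g$, and $f$ induces an $L$-Lipschitz map $P'\to\phi P$. Therefore
\[
\ell_{\phi P'}\le\ell_{\phi P}\le L\ell_{P'},
\]
and the first inequality is strict at $g$. So $\lambda(P')\le L$, and $P'\notin\Delta_P$ by \eqref{etight}. We must then be in the second case, and $\Delta_P<\Delta_{P'}$.
\end{proof}

To follow this fold in an interior simplex, we need maps that are close to $f$ and have Lipschitz constant below $L$. They are given by a formula.

\begin{lem}[Adding maps]\label{sum}
Let $Q\in\O(\Gamma)$ satisfy $\lambda(Q)<L$. Let $P\in\wh\Delta_Q$, with natural collapse $\pi:Q\to P$, and let $f:P\to\phi P$ be $L$-Lipschitz. Fix a subdivision of $Q$, and regard the forests $X_t=P+tQ$, $t>0$, as metrics on it. Then there are straight maps $F_t:X_t\to\phi X_t$ with $\Lip(F_t)<L$, such that $\pi F_t(x)\to f\pi(x)$ as $t\to0$, for every vertex $x$.
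\end{lem}

\begin{proof}
The metric of $X_t$ is $D=d+d'$, where $d(x,y)=d_P(\pi x,\pi y)$ and $d'=t\,d_Q$. Both summands are additive along segments. For $p,q$ in the same tree, let $m=m(p,q)$ be the point of $[p,q]$ with
\[
D(p,m)=d'(p,q),\qquad\text{or equivalently}\qquad D(m,q)=d(p,q).
\]
We claim that
\begin{equation}\label{esum}
D\big(m(p,q),m(p',q')\big)\le d(p,p')+d'(q,q').
\end{equation}
By the triangle inequality it suffices to vary one argument at a time. The two cases are symmetric, so let $p=p'$. Our points lie on $[p,q]$ and $[p,q']$, at $D$-distances $d'(p,q)$ and $d'(p,q')$ from $p$. Write $[p,q]\cap[p,q']=[p,c]$. If one of the points lies in $[p,c]$, their distance is $|d'(p,q)-d'(p,q')|\le d'(q,q')$. Otherwise it is
\[
d'(p,q)+d'(p,q')-2D(p,c)\ \le\ d'(p,q)+d'(p,q')-2d'(p,c)\ =\ d'(q,q').
\]
This proves \eqref{esum}.

By Lemma~\ref{cand} there is a $\lambda(Q)$-Lipschitz map $k:Q\to\phi Q$. For a vertex $x$, pick $p_x\in\pi^{-1}(f\pi(x))$ and set
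\[
F_t(x)=m(p_x,k(x)).
\]
By \eqref{esum}, this does not depend on the choice of $p_x$, so it is equivariant. Extend it to a straight map. For adjacent vertices $x,y$, inequality \eqref{esum} gives
\[
D(F_t(x),F_t(y))\le L\,d(x,y)+\lambda(Q)\,d'(x,y)<L\,D(x,y).
\]
There are finitely many orbits of edges, so $\Lip(F_t)<L$. Finally,
\[
d(p_x,F_t(x))\le D(p_x,F_t(x))=t\,d_Q(p_x,k(x))\to0.\qedhere
\]
\end{proof}

\begin{lem}[Following a fold]\label{follow}
Let $P\in\Ob$, and let $f:P\to\phi P$ be a straight $L$-Lipschitz map that folds the turn $(e_1,e_2)$. Let $P'$ be obtained by pinching this turn. Then every $\Delta\in\NN(P,L)$ is joined to a member of $\NN(P',L)$ by a chain in $\NN(P,L)$.
\end{lem}

\begin{proof}
Choose $Q\in\Delta$ with $\lambda(Q)<L$, subdivide its edges into thirds, and apply Lemma~\ref{sum}. Let $s_i$ be the first third of the edge of $Q$ over $e_i$. The segments $f\pi(s_1)$ and $f\pi(s_2)$ have a common interior point $q$ that is not a vertex of $P$. Fix $t$ so small that, for $i=1,2$, the point $q$ still separates the images under $\pi F_t$ of the two ends of $s_i$. Write $X=X_t$, $F=F_t$ and $L'=\Lip(F)<L$. Since $\pi^{-1}(q)$ is a single point, there are $x_i\in s_i$ with
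\[
F(x_1)=F(x_2).
\]

Let $A\subset X$ be the union of the $\pi$-preimages of the vertices of $P$, together with all translates of the initial segments of $s_1,s_2$ that end at $x_1,x_2$. Then $A$ has one component for each vertex of $P$, and its complement consists of one open interval for each edge of $P$. Form a forest $Z$ by replacing each component $S$ of $A$ with its own copy of the tree $F(S)$, whose metric we divide by $L'$. An interval that was attached at $x\in S$ is now attached at $F(x)$. By construction $F$ factors as
\[
X\xrightarrow{\ h\ }Z\longrightarrow\phi X,
\]
where $h$ is onto and $1$-Lipschitz, and the second map is $L'$-Lipschitz. In particular $Z$ is interior. Contracting the trees $F(S)$ defines a collapse $\rho:Z\to P$. The map $\rho h$ contracts the components of $A$, so it is a collapse too.

Apply Lemma~\ref{fold} to $h$ and $\rho$. Any $W$ with $\ell_X\ge\ell_W\ge\ell_Z$ satisfies
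\[
\ell_{\phi W}\le\ell_{\phi X}\le L'\ell_Z\le L'\ell_W,
\]
so $\lambda(W)<L$. By \eqref{emono}, the resulting chain from $\Delta$ to $\Delta_Z$ lies in $\NN(P,L)$.

The points $x_1,x_2$ lie in the same component of $A$, so $h(x_1)=h(x_2)$. In other words, the intervals of $Z$ over $e_1$ and $e_2$ have the same origin. By Remark~\ref{lift}, some interior simplex has both $\Delta_Z$ and $\Delta_{P'}$ as faces. It belongs to $\NN(P',L)$ by \eqref{emono}, and we append it to the chain.
\end{proof}

\section{End of the proof: peak reduction on chains}\label{send}

\begin{proof}[Proof of Proposition~\ref{stars}]
We use descending induction on $\dim\Delta_P$, for all $L>\lambda(\phi)$ at once. This is legitimate because dimensions are bounded. So assume the proposition for all points whose simplex has larger dimension than $\Delta_P$. By \eqref{egen}, replacing $P$ with a generic point of $K(\Delta_P,L)$ does not change $\Delta_P$. We may therefore assume that $P$ is generic.

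\medskip
{\bf Case 1: $\lambda(P)=L$.} Let $P'$ be given by Lemma~\ref{exit}. It lies in $\Ob$ by Remark~\ref{lift}. By induction, the subset $\NN(P',L)$ of $\NN(P,L)$ is non-empty and connected. By Lemma~\ref{follow}, every member of $\NN(P,L)$ is joined to this subset within $\NN(P,L)$.

\medskip
{\bf Case 2: $\lambda(P)<L$.} If $P$ is interior, then $\Delta_P$ belongs to $\NN(P,L)$ and is a face of every member, and we are done. Suppose that $P$ is not interior. Lemma~\ref{generic} and the inductive hypothesis give the following.
\begin{itemize}
\item[$(*)$] Let $\Delta$ be in the star of $P$, let $M\ge\max\{L,\lambda(\Delta)\}$, and let $P^*$ be generic in $K(\Delta,M)$. Then $\Delta_P<\Delta_{P^*}$, so $\NN(P^*,M)$ is a non-empty connected subset of $\NN(P,M)$.
\end{itemize}

By Lemma~\ref{spec}, some $\Delta$ in the star of $P$ minimises $M=\lambda(\Delta)$. Then $\NN(P,M)$ is empty, so $(*)$ forces $M<L$. Thus $\NN(P,L)$ is non-empty.

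Now take two members of $\NN(P,L)$. By Corollary~\ref{starconn} they are joined by a chain $\Delta_0,\dots,\Delta_n$ in the star of $P$. By Lemma~\ref{spec} we can choose the chain to minimise $M=\max_i\lambda(\Delta_i)$. Suppose that $M\ge L$. Let $P_i$ be generic in $K(\Delta_i,M)$, and put $\NN_i=\NN(P_i,M)$. By $(*)$, each $\NN_i$ is a non-empty connected subset of $\NN(P,M)$.

If $\Delta_i\le\Delta_j$, then $P_i\in K(\Delta_j,M)$, so $\NN_j\subset\NN_i$ by \eqref{egen}. Consecutive sets $\NN_i$ are therefore nested, and their union is connected. Moreover $\Delta_0\in\NN_0$ and $\Delta_n\in\NN_n$, because $\lambda(\Delta_0),\lambda(\Delta_n)<L\le M$. So $\Delta_0$ and $\Delta_n$ are joined by a chain in $\NN(P,M)$, contrary to the minimality of $M$. Hence $M<L$, and the original chain lies in $\NN(P,L)$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
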